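# Duality and rigidity for the Fourier algebra of a locally compact groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any locally compact Hausdorff groupoid with a Haar system. We prove that the Gelfand spectrum of Paterson's Fourier algebra $A(G)$ is $G$. This answers a question of Paterson, previously settled for groups and for étale groupoids, and it removes both hypotheses from his duality theorem. We then recover the multiplication from the norm and describe all isometric isomorphisms between Fourier algebras of groupoids. An algebra isomorphism $\Theta$ is automatically isometric if $\|\Theta\|$ and $\|\Theta^{-1}\|$ are less than $1.037$. For groups the bound on $\|\Theta\|$ suffices, which improves the constant $1.0005$ of Ricard and Roydor.

## 1. Introduction

### 1.1 Definitions

A *groupoid* will mean a locally compact Hausdorff groupoid $G$ with a left Haar system $(\lambda^u)$. No countability is assumed. We write $X=G^0$, $G^u=r^{-1}(u)$ and $G_u=s^{-1}(u)$. The maps $r,s:G\to X$ are open. Inner products are conjugate linear in the first variable.

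A *$G$-Hilbert bundle* is a continuous field $(\mathcal H_u)_{u\in X}$ of Hilbert spaces with unitaries $L_x:\mathcal H_{s(x)}\to\mathcal H_{r(x)}$ such that $L_{xy}=L_xL_y$ and all *coefficients*
$$(\xi,\eta)(x)=\langle L_x\xi(s(x)),\eta(r(x))\rangle$$
are continuous. Sections $\xi,\eta$ are always bounded and continuous, and carry the supremum norm. The coefficients of all such bundles form a commutative unital Banach algebra $B(G)$ under pointwise operations, with norm
$$\|\phi\|=\inf\{\|\xi\|\|\eta\|:\phi=(\xi,\eta)\}\ \ge\ \|\phi\|_\infty .$$

Functions $f,g\in C_c(G)$ are sections of the regular bundle $(L^2(G^u))_u$. With $f^*(x)=\overline{f(x^{-1})}$, their coefficient is
$$(f,g)(x)=\int\overline{f(x^{-1}t)}\,g(t)\,d\lambda^{r(x)}(t)=g*f^*(x).$$
The *Fourier algebra* $A(G)\subset C_0(G)$ is the closed subalgebra of $B(G)$ generated by these functions [P].

A *bisection* is a set $a\subset G$ which both $r$ and $s$ map homeomorphically onto $X$. Let $a^u$ and $a_u$ be its elements with range $u$ and with source $u$, respectively. Put
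$$a\cdot x=a_{r(x)}x,\qquad \alpha^a(\phi)(u)=\phi(a^u),\qquad \beta_a(\phi)(u)=\phi(a_u).$$
Paterson's dual object $\Phi_{A(G)}$ consists of the pairs of bounded linear maps $\alpha,\beta:A(G)\to C_0(X)$ such that:

- (i) $\alpha((b\circ r)\phi)=b\,\alpha(\phi)$ and $\beta((b\circ s)\phi)=b\,\beta(\phi)$ for $b\in C_0(X)$;
- (ii) for each $u\in X$ there is a $\phi$ with $\alpha(\phi)(u)\ne0$;
- (iii) there is a homeomorphism $J$ of $X$ with $\beta(\phi)\circ J=\alpha(\phi)$ for all $\phi$;
- (iv) for $f\in C_c(G)$, the map $g\mapsto\alpha(g*f)$ extends to a compact operator of Hilbert $C_0(X)$-modules;
- (v) $\alpha$ is multiplicative.

### 1.2 Previous results

Eymard [E] proved that the spectrum of $A(G)$ is $G$ when $G$ is a group. Paterson's main theorem [P, §6] says that $a\mapsto(\alpha^a,\beta_a)$ is a homeomorphism from the bisections onto $\Phi_{A(G)}$, for the pointwise topologies. It has two hypotheses: $G$, with its Haar system, is locally a product over $X$, and every arrow lies on a bisection.

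Both are real restrictions. The first fails for a bundle of finite cyclic groups converging to the circle. The second fails for the pair groupoid of $[0,1]$.

Paterson asked whether the spectrum of $A(G)$ is always $G$ (his Problem (ii)). He also conjectured a description of the one-sided multiplicative module maps (his Problem (iii)). In November 2026, DeGaetani and Ghandehari [DG] proved that the spectrum is $G$ for étale groupoids, and stated that the general case remains open. They also showed that $A(G)$ is the closure of $B(G)\cap C_c(G)$ in the étale case.

For groups, Walter [W] proved that every isometric isomorphism of Fourier algebras comes from a translation and a group isomorphism or anti-isomorphism. Kalton and Wood [KW] treated isomorphisms of norm less than $\sqrt2$ for abelian groups. Kuznetsova and Roydor [KR] obtained small-bound theorems for general groups. Ricard and Roydor [RR] then proved that an isomorphism of Fourier algebras of groups with norm less than $1.0005$ is isometric. I know of no better constant for general groups in the ordinary operator norm, and of no earlier version of Walter's theorem for groupoids.

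### 1.3 New results

**Theorem A.** *Let $G$ be any groupoid.*

1. *$A(G)$ is the closed linear span of the functions $(f,g)$ with $f,g\in C_c(G)$. It is an ideal of $B(G)$ and equals the closure of $B(G)\cap C_c(G)$. In particular, it does not depend on the Haar system.*
2. *Point evaluation is a homeomorphism of $G$ onto the Gelfand spectrum of $A(G)$.*

Let $G\cup\{\infty\}$ be the one-point compactification, and set $\phi(\infty)=0$ for $\phi\in A(G)$.

**Theorem B.** *Let $G$ be any groupoid.*

1. *The algebra homomorphisms $\alpha:A(G)\to C_0(X)$ satisfying $\alpha((b\circ r)\phi)=b\,\alpha(\phi)$ are exactly the maps $\phi\mapsto\phi\circ\gamma$, where $\gamma:X\to G\cup\{\infty\}$ is continuous and $\gamma(u)\in G^u\cup\{\infty\}$ for all $u$.*
2. *The map $a\mapsto(\alpha^a,\beta_a)$ is a homeomorphism from the bisections onto $\Phi_{A(G)}$, for the pointwise topologies. Axiom (iv) follows from the other axioms.*

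These theorems solve Paterson's Problems (ii) and (iii), and give his duality theorem with neither hypothesis.

The next theorem goes beyond identifying points. A *component* of $G$ is the restriction of $G$ to an orbit. A *half-isomorphism* $\sigma:G\to H$ is a homeomorphism which maps each component of $G$ onto a component of $H$ by an isomorphism or an anti-isomorphism. The choice may depend on the component. Put
$$\kappa=\sqrt{\frac{5+\sqrt{13}}8}=1.0371\ldots$$

**Theorem C.** *Let $G,H$ be groupoids and let $\Theta:A(H)\to A(G)$ be an algebra isomorphism. The following are equivalent.*

1. *$\|\Theta\|<\kappa$ and $\|\Theta^{-1}\|<\kappa$.*
2. *$\Theta$ is isometric.*
3. *There are a bisection $a$ of $H$ and a half-isomorphism $\sigma:G\to H$ with $\Theta\phi(x)=\phi(a\cdot\sigma(x))$.*

*Every pair $(a,\sigma)$ arises in this way. If $G$ and $H$ are groups, then $\|\Theta\|<\kappa$ alone implies (2) and (3).*

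For groupoids both bounds are needed. If $G$ is a two-point space and $H=\mathbb Z/2$, a bijection $G\to H$ gives $\|\Theta\|=1$ and $\|\Theta^{-1}\|=\sqrt2$. We do not claim that $\kappa$ is optimal.

Let $Z(G)$ be the set of units $v$ for which $G^v$ is an abelian group; in particular, the orbit of $v$ is $\{v\}$. This set is closed (see §6). Let $I_2$ be the pair groupoid on two points.

**Corollary D.**

1. *Suppose that $x=x^{-1}$ whenever $r(x)\in\partial Z(G)$. This holds if $G$ is principal, or minimal, or has no one-point orbit. Then, for any groupoid $H$, the algebras $A(G)$ and $A(H)$ are isometrically isomorphic if and only if $G\cong H$ as topological groupoids.*
2. *There are two Lie groupoids which are not isomorphic as topological groupoids but have isometrically isomorphic Fourier algebras.*
3. *Arbitrary groupoids $G,H$ are isomorphic if and only if there is a homeomorphism $\theta:G\to H$ such that composition with $\theta\times\mathrm{id}$ maps $A(H\times I_2)$ isometrically onto $A(G\times I_2)$.*

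The proof of Theorem A uses a quantitative form of Fell's absorption principle, in the spirit of Herz's work on groups [H]. Theorem C rests on a four-point test derived from Tsirelson's bound for the CHSH inequality [T], and on the following theorem.

**Scott's theorem** [S]. *A bijection $\sigma$ between groups such that $\sigma(yz)\in\{\sigma(y)\sigma(z),\sigma(z)\sigma(y)\}$ for all $y,z$ is an isomorphism or an anti-isomorphism.*

## 2. Standard facts

For $f\in C_c(G)$ or $f\in C_c(G)^n$, let $|f|_u$ be the $L^2$-norm of $f$ on $G^u$. Put $\|f\|_2=\sup_u|f|_u$.

**(F1)** A fibrewise dense linear space of vector fields with continuous norms generates a continuous field. Every vector of a continuous field is the value of a section [D, 10.2.3 and 10.1.10]. Continuity of coefficients need only be checked on generating sections.

**(F2)** Direct sums of bundles give
$$\Big\|\sum_i(\xi_i,\eta_i)\Big\|\le\sup_u\Big(\sum_i\|\xi_i(u)\|^2\Big)^{1/2}\ \sup_u\Big(\sum_i\|\eta_i(u)\|^2\Big)^{1/2}.$$
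Countable direct sums and tensor products show that $B(G)$ is a Banach algebra, without any countability assumption on $G$.

**(F3)** Let $p:Y\to X$ be continuous, with $Y$ locally compact Hausdorff. Let $k$ be continuous on $\{(y,t):p(y)=r(t)\}$ and zero for $t$ outside a fixed compact set. Then $y\mapsto\int k(y,t)\,d\lambda^{p(y)}(t)$ is continuous. This follows from the Tietze and Stone–Weierstrass theorems, as in the proof that convolutions are continuous.

## 3. Characters and duality

### 3.1 Absorption

Fix a $G$-Hilbert bundle $\mathcal H$. A section $\zeta$ gives two functions on $G$ with values in $\mathcal H_{s(t)}$:
$$\zeta^s(t)=\zeta(s(t)),\qquad \zeta^r(t)=L_t^{-1}\zeta(r(t)).$$
If $F,F'$ are functions of these forms, then $\langle F(t),F'(t')\rangle$ is a coefficient of $\mathcal H$ evaluated at $s(t)$, $t'$, $t^{-1}$ or $t't^{-1}$. It is therefore continuous on $\{s(t)=s(t')\}$.

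Let $\mathcal V$ be the span of all $f\zeta^s$ and $f\zeta^r$ with $f\in C_c(G)$. Let $\mathcal K_u$ be the completion of $\mathcal V|_{G^u}$ in the $L^2(\lambda^u)$-norm.

Translation $F\mapsto F(x^{-1}\,\cdot)$ maps $\mathcal V|_{G^{s(x)}}$ isometrically onto $\mathcal V|_{G^{r(x)}}$. Indeed, $\zeta^s(x^{-1}t)=\zeta^s(t)$, and $\zeta^r(x^{-1}t)=\zeta_1^r(t)$ for any section $\zeta_1$ with $\zeta_1(r(x))=L_x\zeta(s(x))$. The translated scalar factors extend to $C_c(G)$ by Tietze's theorem.

By (F1) and (F3), $\mathcal K$ is a $G$-Hilbert bundle. Its coefficients
$$[F,F'](x)=\int\langle F(x^{-1}t),F'(t)\rangle\,d\lambda^{r(x)}(t)\qquad(F,F'\in\mathcal V)$$
therefore satisfy
$$\|[F,F']\|\le\|F\|_2\|F'\|_2.\tag{3.1}$$
Since $\langle\xi^r(x^{-1}t),\eta^r(t)\rangle=(\xi,\eta)(x)$ and $\xi^s(x^{-1}t)=\xi^s(t)$, we have
$$[f\xi^r,g\eta^r]=(\xi,\eta)\cdot(f,g),\qquad [f\xi^s,g\eta^s]=\big(f,\ g\langle\xi^s,\eta^s\rangle\big).\tag{3.2}$$

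**Lemma 3.1.** *Let $\xi,\eta,\zeta$ be sections of norm at most $M$, let $c\in\mathbb C$, and let $f,g\in C_c(G)$. Suppose that $\|\xi^r-\xi^s\|\le\varepsilon$ on $\operatorname{supp}f$. Suppose also that $\|\eta^r-\zeta^s\|\le\varepsilon$ and $|\langle\xi^s,\zeta^s\rangle-c|\le\varepsilon$ on $\operatorname{supp}g$. Then*
$$\big\|((\xi,\eta)-c)\cdot(f,g)\big\|\le(2M+1)\,\varepsilon\,\|f\|_2\|g\|_2 .$$

*Proof.* By (3.2), the function on the left equals
$$[f(\xi^r-\xi^s),g\eta^r]+[f\xi^s,g(\eta^r-\zeta^s)]+\big(f,\ g(\langle\xi^s,\zeta^s\rangle-c)\big).$$
Apply (3.1) to the first two terms and the definition of the norm to the third. ∎

### 3.2 Bounded local units

**Lemma 3.2.** *Let $x\in G$, and let $V\ni s(x)$ and $W\ni x$ be open in $G$. There are $f\in C_c(V)$ and $g\in C_c(W)$ such that $\|f\|_2\|g\|_2\le2$ and $(f,g)=1$ near $x$.*

*Proof.* Choose a nonempty, relatively compact open subset $O$ of $G^{s(x)}$ with $O\subset V$ and $xO\subset W$. Put $m=\lambda^{s(x)}(O)\in(0,\infty)$. The functions $f_0,f_1,g_1$ below take values in $[0,1]$.

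Choose $f_0\in C_c(O)$ with $\int f_0\,d\lambda^{s(x)}>m/2$. Choose $g_1\in C_c(W)$ which vanishes on $G^{r(x)}\setminus xO$ and equals $1$ on a neighbourhood in $G$ of $x\operatorname{supp}f_0$. By compactness there are open sets $P\ni x$ and $Q\supset\operatorname{supp}f_0$ in $G$, with $Q\subset V$, such that $g_1=1$ on $PQ$. Extend $f_0$ from $G^{s(x)}$ to $f_1\in C_c(Q)$.

The continuous functions $p(u)=\int f_1\,d\lambda^u$ and $q(u)=\int g_1^2\,d\lambda^u$ satisfy $p(s(x))>m/2$ and $q(r(x))\le m$. Put
$$f=\frac{f_1}{\max(p\circ r,\ m/2)},\qquad g=\frac{g_1}{\max\big(1,\ \sqrt{(q\circ r)/(2m)}\big)}.$$
Then $\|f\|_2^2\le2/m$ and $\|g\|_2^2\le2m$. For $y\in P$ with $p(s(y))>m/2$ and $q(r(y))<2m$,
$$(f,g)(y)=\int f(t)g(yt)\,d\lambda^{s(y)}(t)=\int f\,d\lambda^{s(y)}=1.$$
These $y$ form a neighbourhood of $x$. ∎

### 3.3 Proof of Theorem A

(1) Let $\mathcal A$ be the closed linear span of the functions $(f,g)$.

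Let $\xi$ be a section, $f\in C_c(G)$ and $\varepsilon>0$. For each $t\in\operatorname{supp}f$ there is a section $\zeta$ with $\zeta^s(t)=\xi^r(t)$, and then $\|\zeta^s-\xi^r\|<\varepsilon$ near $t$. A partition of unity gives a finite sum $F=\sum f_i\zeta_i^s$ with $\|f\xi^r-F\|\le\varepsilon|f|$ pointwise. Approximate $g\eta^r$ in the same way.

By (3.1) and (3.2), $(\xi,\eta)\cdot(f,g)\in\mathcal A$. So $\mathcal A$ is an ideal of $B(G)$. In particular it is a subalgebra, and $\mathcal A=A(G)$.

Now let $\phi\in B(G)\cap C_c(G)$. By Lemma 3.2 there are $e_1,\dots,e_n\in A(G)$ such that the sets $\{e_i=1\}$ cover $\operatorname{supp}\phi$. Hence
$$\phi=\phi\cdot\Big(1-\prod_i(1-e_i)\Big)\in A(G).$$
Each $(f,g)$ has compact support, so (1) follows.

(2) Let $\chi$ be a character of $A(G)$. We claim that there is an $x\in G$ such that $\chi(e)=1$ whenever $e\in A(G)$ equals $1$ near $x$.

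Suppose not, and take a compactly supported $\psi\in A(G)$ with $\chi(\psi)\ne0$. Cover its support by finitely many sets $\{e_i=1\}$ with $\chi(e_i)\neq1$. Then $\psi\prod(1-e_i)=0$, whereas $\chi(\psi)\prod(1-\chi(e_i))\neq0$. This contradiction proves the claim.

Let $\phi=(\xi,\eta)\in A(G)$. Choose a section $\zeta$ with $\zeta^s(x)=\eta^r(x)$, and let $M$ bound the norms of $\xi,\eta,\zeta$. Note that $\xi^r=\xi^s$ at the unit $s(x)$, and that $\langle\xi^s,\zeta^s\rangle(x)=\phi(x)$.

Given $\varepsilon>0$, there are therefore open sets $V\ni s(x)$ and $W\ni x$ such that Lemma 3.1 applies, with $c=\phi(x)$, to all $f\in C_c(V)$ and $g\in C_c(W)$. Take $e=(f,g)$ from Lemma 3.2. Then
$$|\chi(\phi)-\phi(x)|=\big|\chi\big((\phi-\phi(x))e\big)\big|\le2(2M+1)\varepsilon .$$
So $\chi$ is evaluation at $x$.

The function $(f,g)$ of Lemma 3.2 is supported in $WV^{-1}$, which can be made to lie in any given neighbourhood of $x$. Hence point evaluations are nonzero and distinct. Evaluation is thus a continuous bijection from the compact space $G\cup\{\infty\}$ onto the set of characters together with $0$. It is therefore a homeomorphism. ∎

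### 3.4 Proof of Theorem B

(1) For each $u$, the functional $\phi\mapsto\alpha(\phi)(u)$ is multiplicative, and it depends weak\*-continuously on $u$. By the homeomorphism just obtained, $\alpha(\phi)=\phi\circ\gamma$ for a unique continuous $\gamma:X\to G\cup\{\infty\}$. If $\gamma(u)\ne\infty$, the module identity gives $b(r(\gamma(u)))=b(u)$ for all $b$. So $r(\gamma(u))=u$.

Conversely, for any such $\gamma$ the set $\{|\phi\circ\gamma|\ge\varepsilon\}$ lies in the compact set $r(\{|\phi|\ge\varepsilon\})$. So $\phi\circ\gamma\in C_0(X)$. The algebraic identities are immediate.

(2) Suppose that $(\alpha,\beta)$ satisfies (i), (ii), (iii) and (v). By part (1) and (ii), $\alpha(\phi)=\phi\circ\gamma$ for a continuous section $\gamma:X\to G$ of $r$. By (i) and (iii),
$$b(s(\gamma(u)))\,\phi(\gamma(u))=\beta((b\circ s)\phi)(Ju)=b(Ju)\,\phi(\gamma(u)).$$
Thus $s\circ\gamma=J$ is a homeomorphism. Hence $a=\gamma(X)$ is a bisection and $(\alpha,\beta)=(\alpha^a,\beta_a)$.

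Conversely, the pair associated with a bisection clearly satisfies (i), (ii), (iii) and (v). It also satisfies (iv), as observed in [P]. Indeed, $g\mapsto\alpha^a(g*f)$ is the rank-one module map $g\mapsto\langle k,g\rangle$, where $k(t)=\overline{f(t^{-1}a^{r(t)})}$ belongs to $C_c(G)$.

Finally, Theorem A(2) shows that the correspondence is injective and that the two pointwise topologies agree. ∎

## 4. A four-point test

Call $(x,y,z,w)\in G^4$ a *parallelogram* if at least one of the following holds:
$$w=yx^{-1}z,\qquad w=zx^{-1}y,\qquad (x,z)=(y,w),\qquad (x,y)=(z,w).$$
The first two conditions include the requirement that the product be defined. We call the last two *degenerate*. In a group they are special cases of the first two. Define
$$N_G(x,y,z,w)=\sup\big|\phi(x)+\mu\phi(y)+\nu\phi(z)-\mu\nu\,\phi(w)\big|,$$
where the supremum is over $\mu,\nu\in\mathbb T$ and $\phi\in A(G)$ with $\|\phi\|\le1$.

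**Proposition 4.1.** *If $(x,y,z,w)$ is a parallelogram, then $N_G(x,y,z,w)\le\sqrt8$. Otherwise $N_G(x,y,z,w)\ge\sqrt{5+\sqrt{13}}$.*

We first treat discrete groups.

**Lemma 4.2.** *Let $\Lambda$ be a discrete group with left regular representation $\ell$. If $(x,y,z,w)\in\Lambda^4$ is not a parallelogram, then*
$$\sup_{\mu,\nu\in\mathbb T}\|\ell(x)+\mu\ell(y)+\nu\ell(z)-\mu\nu\,\ell(w)\|^2\ge5+\sqrt{13}.$$

*Proof.* Work in $C(\mathbb T^2,C_r^*(\Lambda))$, with the state $\tau$ obtained by integrating the canonical trace. Put
$$u_1=\ell(x),\quad u_2=\mu\ell(y),\quad u_3=\nu\ell(z),\quad u_4=\mu\nu\,\ell(w).$$
With $(\epsilon_1,\dots,\epsilon_4)=(1,1,1,-1)$, let
$$T=\sum_i\epsilon_iu_i,\qquad D=TT^*-4=\sum_{i\ne j}\epsilon_i\epsilon_j\,u_iu_j^*.$$

A word $u_{i_1}u_{j_1}^*\cdots u_{i_k}u_{j_k}^*$ has trace $1$ if it equals $1$, and trace $0$ otherwise. Suppose that it equals $1$. Let $n_p$ be the number of occurrences of $p$ among the $i$'s minus the number among the $j$'s.

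We have $\sum n_p=0$, and the powers of $\mu$ and $\nu$ give $n_2+n_4=n_3+n_4=0$. Hence
$$(n_1,n_2,n_3,n_4)=n\,(1,-1,-1,1),\qquad 2|n|\le k.$$
The sign attached to the word is $(-1)^n$.

*We claim that $n=0$ if $k\le3$.* This is clear for $k=1$.

If $k=2$ and $n\ne0$, then taking adjoints and cyclic permutations gives $xy^{-1}wz^{-1}=1$ or $xz^{-1}wy^{-1}=1$. Both are excluded by hypothesis.

If $k=3$ and $n\ne0$, the two multisets of indices are $\{1,4,p\}$ and $\{2,3,p\}$ for some $p$. So $p$ occurs twice in one and once in the other. In a cyclic word of length six, each position is adjacent to two of the three positions of opposite parity. Two occurrences of $p$ are therefore cyclically adjacent. Cancelling them gives the impossible case $k=2$, $n\neq0$. This proves the claim.

Thus every nonzero contribution to $\tau(D^k)$ with $k\le3$ equals $+1$, and
$$\tau(D)=0,\qquad\tau(D^2)=12,\qquad\tau(D^3)\ge24 .$$
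Here $12$ counts the words $u_iu_j^*u_ju_i^*$ with $i\neq j$. The number $24$ counts the words $u_iu_j^*u_ju_l^*u_lu_i^*$ with $i,j,l$ distinct.

Let $M=\|T\|^2-4$, so that $D\le M$. For real $c$,
$$0\le\tau\big((M-D)(D+c)^2\big)\le M(12+c^2)-24-24c .$$
Taking $c=\sqrt{13}-1$ gives $M\ge1+\sqrt{13}$. ∎

*Proof of Proposition 4.1.* **Upper bound.** In the degenerate cases, use $|1+\mu|+|1-\mu|\le\sqrt8$ or the same inequality for $\nu$. By the symmetry between $y$ and $z$, it remains to treat $w=yx^{-1}z$.

For $\phi=(\xi,\eta)$, consider the following vectors in $\mathcal H_{r(x)}$:
$$p_1=L_x\xi(s(x)),\quad p_2=L_z\xi(s(z)),\quad q_1=\eta(r(x)),\quad q_2=L_{xy^{-1}}\eta(r(y)).$$
The expression defining $N_G$ is
$$\langle p_1,q_1+\mu q_2\rangle+\nu\langle p_2,q_1-\mu q_2\rangle .$$
By the parallelogram law its modulus is at most $\sqrt8\,\|\xi\|\|\eta\|$. This is Tsirelson's bound.

**Lower bound, step 1: passing to a group.** Assume that $(x,y,z,w)$ is not a parallelogram. We use a version of the universal group of a groupoid.

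Let $Y$ be the finite set of sources and ranges of the four arrows. Choose a base point $v$ in each orbit meeting $Y$, and let $\Gamma_v=G^v\cap G_v$, regarded as a discrete group. For $u\in Y$, choose an arrow $c_u$ from the base point of its orbit to $u$.

Let $\Lambda$ be the free product of the groups $\Gamma_v$ and of infinite cyclic groups with generators $R_u,S_u$ ($u\in Y$). For an arrow $g$ with both ends in $Y$, put
$$\pi(g)=c_{r(g)}^{-1}\,g\,c_{s(g)},\qquad j(g)=R_{r(g)}\,\pi(g)\,S_{s(g)}^{-1}\in\Lambda .$$
After trivial $\pi$-factors are omitted, the reduced word for $j(g)^{-1}j(h)$ has one of three distinct shapes.

- If $r(g)\ne r(h)$, it is $S_{s(g)}\pi(g)^{-1}R_{r(g)}^{-1}R_{r(h)}\pi(h)S_{s(h)}^{-1}$. This determines $(g,h)$.
- If $r(g)=r(h)$ and $g\ne h$, it is the nonempty word $S_{s(g)}\pi(g^{-1}h)S_{s(h)}^{-1}$. This determines $g^{-1}h$.
- If $g=h$, it is empty.

So the equation $j(x)^{-1}j(z)=j(y)^{-1}j(w)$ would force $(x,z)=(y,w)$, or $x^{-1}z=y^{-1}w$, or $(x,y)=(z,w)$. All three are excluded. The same argument applies with $y$ and $z$ interchanged. Hence $(j(x),j(y),j(z),j(w))$ is not a parallelogram.

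**Step 2: returning to $G$.** Let $p,q\in\ell^2(\Lambda)$ be finitely supported unit vectors. By Lemma 4.2, it suffices to find $\phi\in A(G)$ with $\|\phi\|\le1$ and
$$\phi(g)=\langle\ell(j(g))p,q\rangle\qquad(g\in\{x,y,z,w\}).$$

Put $p_u=\ell(S_u)^{-1}p$ and $q_u=\ell(R_u)^{-1}q$. Let $E\subset\Lambda$ be a finite set supporting all these vectors and the four vectors $\ell(\pi(g))p_{s(g)}$.

Fix a base point $v$. Write $E\subset E_v\{h_1,\dots,h_n\}$, where $E_v\subset\Gamma_v$ is finite and the cosets $\Gamma_vh_k$ are distinct. The group $\Gamma_v$ acts freely on the Hausdorff space $G^v$. So there is an $L^2$-unit vector $f_v\in C_c(G^v)$ whose translates by elements of $E_v$ have disjoint supports. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$. The linear map
$$I_v:\ \delta_{\gamma h_k}\longmapsto L_\gamma f_v\otimes e_k\in C_c(G^v)^n\qquad(\gamma\in\Gamma_v)$$
is $\Gamma_v$-equivariant, and it is isometric on vectors supported in $E$. Adding zero coordinates, we may use the same target dimension $n$ for every $v$.

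For $u\in Y$ in the orbit of $v$, define unit vectors in $C_c(G^u)^n$ by
$$\xi(u)=L_{c_u}I_vp_u,\qquad\eta(u)=L_{c_u}I_vq_u .$$
Extend these to $\xi,\eta\in C_c(G)^n$. Dividing $\xi(t)$ by $\max(1,|\xi|_{r(t)})$, and likewise for $\eta$, we arrange that $\|\xi\|_2,\|\eta\|_2\le1$.

Then $\phi=(\xi,\eta)$ lies in the unit ball of $A(G)$. For each of the four arrows $g$,
$$\phi(g)=\langle L_{\pi(g)}I_vp_{s(g)},I_vq_{r(g)}\rangle=\langle\ell(\pi(g))p_{s(g)},q_{r(g)}\rangle=\langle\ell(j(g))p,q\rangle ,$$
as required. ∎

## 5. Maps preserving parallelograms

**Proposition 5.1.** *Let $\theta:G\to H$ be a homeomorphism such that $\theta$ and $\theta^{-1}$ preserve parallelograms. Then $a=\theta(X)$ is a bisection, and $\theta(x)=a\cdot\sigma(x)$ for a half-isomorphism $\sigma$. If $G$ and $H$ are groups, the hypothesis on $\theta^{-1}$ is unnecessary.*

*Proof.* **Step 1: groups.** Put $\sigma=\theta(e)^{-1}\theta$. Since $(e,y,z,yz)$ is a parallelogram, $\sigma(yz)$ equals $\sigma(y)\sigma(z)$ or $\sigma(z)\sigma(y)$. Scott's theorem applies.

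**Step 2: incidence.** Call two arrows *parallel* if they have the same source and the same range. Call them *adjacent* if they have the same source or the same range. For $x\ne y$:

- $x,y$ are parallel if and only if some $(x,y,y,w)$ is a parallelogram;
- $x,y$ are adjacent if and only if some $(x,y,z,w)$ with $z\ne x$ is a parallelogram.

Such parallelograms are not degenerate, which gives both "if" statements. For parallel arrows, take $w=yx^{-1}y$. If $s(x)=s(y)$, then $|G^{r(x)}|=|G_{s(x)}|\ge2$, so we can take $z\in G^{r(x)}\setminus\{x\}$ and $w=yx^{-1}z$. The case $r(x)=r(y)$ is symmetric.

Thus $\theta$ and $\theta^{-1}$ preserve both relations. The components of a groupoid are the connected components of its adjacency graph, so $\theta$ maps components onto components.

**Step 3: one component.** Consider a component with unit set $O$, and let $O'$ be the unit set of its image. We show that $r\theta$ and $s\theta$ map $O$ bijectively onto $O'$. We also show that one of the following holds throughout the component:
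$$\theta(yx^{-1}z)=\theta(y)\theta(x)^{-1}\theta(z),\quad r\theta=r\theta r,\quad s\theta=s\theta s;\tag{+}$$
$$\theta(yx^{-1}z)=\theta(z)\theta(x)^{-1}\theta(y),\quad r\theta=r\theta s,\quad s\theta=s\theta r.\tag{−}$$

The parallel classes are indexed by $O\times O$. So $\theta$ induces a bijection $O\times O\to O'\times O'$ which preserves adjacency in both directions. If $|O|=1$, then $|O'|=1$ and Step 1 gives the assertion.

Let $|O|\ge2$. The maximal sets of pairwise adjacent classes are the rows and the columns. Two distinct such sets are disjoint exactly when both are rows or both are columns. Hence $\theta$ preserves the two families or interchanges them.

Inversion preserves parallelograms and interchanges rows with columns. It therefore suffices to prove (+) when $\theta$ preserves the two families. In that case $r\theta=\rho_1r$ and $s\theta=\rho_2s$ for bijections $\rho_1,\rho_2:O\to O'$. Only the product formula remains.

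Let $w=yx^{-1}z$. The product $\theta(y)\theta(x)^{-1}\theta(z)$ is defined. If $x,y,z$ are not all parallel, then $\theta(z)\theta(x)^{-1}\theta(y)$ is undefined. The image quadruple is a parallelogram, and each of the three remaining alternatives gives $\theta(w)=\theta(y)\theta(x)^{-1}\theta(z)$.

If $x,y,z$ are all parallel, choose $y'$ with $s(y')=s(x)$ and $r(y')\ne r(x)$. Put $w'=y'x^{-1}z=y'y^{-1}w$. Applying the previous case twice gives
$$\theta(x)^{-1}\theta(z)=\theta(y')^{-1}\theta(w')=\theta(y)^{-1}\theta(w).$$
This proves (+).

**Step 4: the bisection.** By Step 3, $r\theta:X\to H^0$ is a continuous bijection. Let $N\subset X$ be open, and put $V=r^{-1}(N)\cap s^{-1}(N)$. By (+) and (−), $r\theta(N)=r\theta(V)$, and this set is open because $\theta$ and $r$ are open. So $r\theta|_X$ is a homeomorphism, and likewise so is $s\theta|_X$. Hence $a=\theta(X)$ is a bisection.

Translation by $a$ is a homeomorphism of $H$ which preserves each component. Define the homeomorphism $\sigma$ by $\theta(x)=a\cdot\sigma(x)$.

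On a component satisfying (+), we have $\sigma(x)=\theta(r(x))^{-1}\theta(x)$. Writing $xy=x\,r(y)^{-1}y$ gives
$$\sigma(xy)=\theta(r(x))^{-1}\theta(x)\,\theta(r(y))^{-1}\theta(y)=\sigma(x)\sigma(y).$$
On a component satisfying (−), we have $\sigma(x)=\theta(s(x))^{-1}\theta(x)$. The same calculation gives $\sigma(xy)=\sigma(y)\sigma(x)$. ∎

## 6. Half-isomorphisms induce isometries

The components on which a half-isomorphism preserves products may accumulate at the same place as those on which it reverses them. This can happen only over $Z(G)$. The next lemma computes the norm there.

**Lemma 6.1.** *Let $Z\subset X$ be closed, and suppose that $G^v$ is an abelian group for each $v\in Z$. Let $U=X\setminus Z$, an open invariant set. For $\phi\in A(G)$,*
$$\|\phi\|=\max\Big\{\big\|\phi|_{G|_U}\big\|_{B(G|_U)},\ \sup_{v\in Z}\big\|\phi|_{G^v}\big\|_{B(G^v)}\Big\}.$$

*Proof.* Restriction is contractive, so the right side is at most the left. By Theorem A(1), it suffices to prove $\|\phi\|\le1$ when $\phi=\sum_{k=1}^m(f_k,g_k)$, with $f_k,g_k\in C_c(G)$, and the right side is less than $1$.

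**Step 1.** *For each $v\in Z$ there is a representation $\phi=(\xi,\eta)$ on all of $G$ with $\|\xi(v)\|<1$ and $\|\eta(v)\|<1$.*

On the abelian group $G^v$, the Fourier transform $\hat\phi=\sum\hat g_k\overline{\hat f_k}$ is bounded and integrable. Its $L^1$-norm is $\|\phi|_{G^v}\|_{B(G^v)}$, which is less than $1-2\delta$ for some $\delta>0$. Choose $e\in C_c(G^v)$ with $e\ge0$, $\int e=1$ and
$$\sum_k|f_k|_v\,|g_k-e*g_k|_v<\delta .$$

Write $\hat\phi=q\bar p$ with $|p|=|q|$, so that $p,q\in L^2\cap L^\infty$. For $f,g\in C_c(G^v)$, Plancherel's theorem gives
$$|\phi-(f,g)|_v\le\|q\|_\infty\|p-\hat f\|_{L^2}+\|\hat f\|_\infty\|q-\hat g\|_{L^2}.$$
Choosing first $f$ and then $g$, we obtain
$$|f|_v|g|_v<1-2\delta,\qquad |\phi-(f,g)|_v\,|e|_v<\delta.$$

Extend $e,f,g$ to elements of $C_c(G)$, and put $\psi=\phi-(f,g)\in C_c(G)$. Since $(\psi^*,e)=e*\psi$, associativity of convolution gives the following identity on all of $G$:
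$$\phi=(f,e*g)+\sum_k(f_k,\ g_k-e*g_k)+(\psi^*,e).$$
Now $|e*g|_v\le|g|_v$ and $|\psi^*|_v=|\psi|_v$. So the sum, over these coefficients, of the products of the two norms at $v$ is less than $1$. Rescaling each pair by reciprocal positive constants and taking the direct sum proves Step 1.

**Step 2: an almost invariant partition of unity.** Let $K=K^{-1}$ be a compact set supporting all $f_k$ and $g_k$, and put $C=r(K)$. By Step 1, $C\cap Z$ is covered by open sets $O_1,\dots,O_n\subset X$ with representations $\phi=(\xi_i,\eta_i)$ whose sections have norm at most $1$ on $O_i$.

Choose $\rho=(\rho_1,\dots,\rho_n)$ with $0\le\rho_i\in C_c(O_i)$ and $\sum\rho_i^2\le1$, with equality on an open set $N\supset C\cap Z$. Fix $\varepsilon>0$ and put
$$K'=\{t\in K:\|\rho(r(t))-\rho(s(t))\|\ge\varepsilon\},\qquad C'=(C\setminus N)\cup r(K').$$
Since $r=s$ over $Z$, the set $C'$ is a compact subset of $U$.

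We next use the usual averaging construction of quasi-central approximate units. Choose $b_1,b_2,\ldots\in C_c(U)$ with values in $[0,1]$, such that $b_1=1$ on $C'$ and
$$b_{k+1}=1\quad\text{on}\quad\operatorname{supp}b_k\ \cup\ r\big(K\cap s^{-1}(\operatorname{supp}b_k)\big).$$
This is possible because $U$ is invariant. Then $b_k(s(t))\le b_{k+1}(r(t))$ for $t\in K$. For $l\ge\varepsilon^{-2}$, the average $b=l^{-1}\sum_{k\le l}b_k$ equals $1$ on $C'$. As $K$ is symmetric, it satisfies $|b\circ r-b\circ s|\le\varepsilon^2$ on $K$.

Regard
$$\omega=(\omega_0,\dots,\omega_n)=\big(\sqrt b,\ \sqrt{1-b}\,\rho\big)$$
as a section of the trivial $G$-bundle $\mathbb C^{n+1}$. We have $\|\omega(u)\|\le1$, with equality on $C$. The quantity $\|\omega(r(t))-\omega(s(t))\|$ is zero on $K'$ and at most $3\varepsilon$ on $K\setminus K'$. Lemma 3.1, with $\xi=\eta=\zeta=\omega$ and $c=1$, gives
$$\|(\omega,\omega)\phi-\phi\|\le9\varepsilon\sum_k\|f_k\|_2\|g_k\|_2.\tag{6.1}$$

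**Step 3: gluing.** On $G|_U$ write $\phi=(\xi_0,\eta_0)$ with sections of norm at most $1$. Extend this bundle by zero over $Z$, using the sections with compact support in $U$ as generators. The result is a $G$-Hilbert bundle, and $\omega_0\xi_0$ and $\omega_0\eta_0$ are sections of it. Moreover,
$$(\omega,\omega)\phi=\sum_{i=0}^n(\omega_i\xi_i,\ \omega_i\eta_i).$$
By (F2) this function has norm at most $1$. Letting $\varepsilon\to0$ in (6.1) gives $\|\phi\|\le1$. ∎

**Proposition 6.2.** *Let $\sigma:G\to H$ be a half-isomorphism and $a$ a bisection of $H$. Then $\phi\mapsto\phi(a\cdot\sigma(\,\cdot\,))$ is an isometric isomorphism of $A(H)$ onto $A(G)$.*

*Proof.* **Translations.** We have $(\xi,\eta)(a\cdot h)=(\xi,\eta')(h)$, where $\eta'(v)=\eta^r(a_v)$. For every section $\zeta$, the function $\|\eta'(v)-\zeta(v)\|=\|\eta^r(a_v)-\zeta^s(a_v)\|$ is continuous. So $\eta'$ is a section, and $\|\eta'\|=\|\eta\|$.

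The same applies to $a^{-1}$, so translation is an isometric automorphism of $B(H)$. It preserves compact supports, and hence preserves $A(H)$ by Theorem A(1). It remains to treat $\sigma$.

**The algebras correspond.** Call a bounded continuous function $\phi$ *positive definite* if the matrix $[\phi(t_i^{-1}t_j)]$ is positive semidefinite whenever the $t_i$ have a common range. These functions are exactly the coefficients $(\xi,\xi)$; see [RW] and [P, §3].

The construction behind this statement needs no countability. The fibre over $u$ is generated by vectors $k_t$ ($t\in G^u$) with $\langle k_t,k_{t'}\rangle=\phi(t'^{-1}t)$, and $L_xk_t=k_{xt}$. The field is generated by $\xi(u)=k_u$ and the sections $u\mapsto\int f(t)k_t\,d\lambda^u(t)$ for $f\in C_c(G)$. The coefficients are continuous by (F3).

Positive definiteness is tested one component at a time, and it is invariant under inversion. So composition with $\sigma$ or $\sigma^{-1}$ preserves it. By polarization, composition with $\sigma$ maps $B(H)\cap C_c(H)$ onto $B(G)\cap C_c(G)$.

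**The norms agree.** Let $U_-$ be the set of units on whose component $\sigma$ is not a homomorphism. Let $U_+$ be the set of units on whose component it is not an anti-homomorphism. It is both exactly on the components that are abelian groups. Therefore
$$X=U_+\sqcup U_-\sqcup Z(G).$$

Every composable pair in the component of $u$ has the form $(x^{-1}y,y^{-1}z)$ with $x,y,z\in G^u$. Hence $u\in U_-$ if and only if the equation $\sigma(x^{-1}y)=\sigma(x)^{-1}\sigma(y)$ fails for some $x,y\in G^u$. An undefined right side counts as failure.

Failure is an open condition on pairs with a common range. The map $(x,y)\mapsto r(x)$ is open on such pairs, because $r$ is open. So $U_-$ is open. Composing $\sigma$ with inversion shows that $U_+$ is open. In particular $Z(G)$ is closed; taking $\sigma=\mathrm{id}$ shows this for every groupoid.

Put $U=U_+\sqcup U_-$. The norm of $B(G|_U)$ is the maximum of the norms on the two clopen pieces $G|_{U_\pm}$. On the first piece $\sigma$ is an isomorphism. On the second it is an isomorphism composed with inversion. Inversion is isometric, since $(\xi,\eta)(x^{-1})=\overline{(\eta,\xi)(x)}$ is a coefficient of the conjugate bundle. Finally, $\sigma$ maps $Z(G)$ onto $Z(H)$ and is an isomorphism on each group over $Z(G)$.

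Lemma 6.1, applied to $G$ and to $H$, now gives $\|\phi\circ\sigma\|=\|\phi\|$ for $\phi\in B(H)\cap C_c(H)$. Theorem A(1) completes the proof. ∎

## 7. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* Proposition 6.2 gives (3)⇒(2) and shows that every pair $(a,\sigma)$ arises. The implication (2)⇒(1) is trivial.

By Theorem A(2), any algebra isomorphism has the form $\Theta\phi=\phi\circ\theta$ for a homeomorphism $\theta:G\to H$. Consequently
$$N_H(\theta x,\theta y,\theta z,\theta w)\le\|\Theta\|\,N_G(x,y,z,w).$$
If $\|\Theta\|<\kappa$ and $(x,y,z,w)$ is a parallelogram, the right side is less than $\kappa\sqrt8=\sqrt{5+\sqrt{13}}$. By Proposition 4.1, $\theta$ preserves parallelograms. The same argument applies to $\theta^{-1}$ when $\|\Theta^{-1}\|<\kappa$. Proposition 5.1 now gives (1)⇒(3) and the assertion about groups. ∎

*Proof of Corollary D.* (1) An isomorphism of groupoids induces an isometry by Proposition 6.2. Conversely, an isometric isomorphism gives a half-isomorphism $\sigma:G\to H$, with sets $U_\pm$ as in §6.

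Let $\iota:G\to G$ be inversion over $U_-$ and the identity elsewhere. Since $\partial U_-\subset\partial Z(G)$, the hypothesis says that inversion and the identity agree over $\partial U_-$. So $\iota$ is a continuous involution, and $\sigma\iota$ is an isomorphism of topological groupoids.

If $G$ is principal, every arrow over $Z(G)$ is a unit. If $G$ is minimal, the closed invariant set $Z(G)$ is empty or all of $X$. If $G$ has no one-point orbit, $Z(G)$ is empty. So the hypothesis holds in all three cases.

(2) For $c\in\mathbb R$, let $\Gamma_c$ be $\mathbb R^2$ with the product
$$(p,q)(p',q')=\big(p+p',\ e^{-cp'}q+e^{cp}q'\big).$$
This is a group with left Haar measure $e^{-cp}\,dp\,dq$, and $\Gamma_{-c}$ is its opposite group. Consider the group bundles
$$G=\bigsqcup_{t\in\mathbb R}\Gamma_t,\qquad H=\bigsqcup_{t\in\mathbb R}\Gamma_{t^2},$$
each with the smooth structure of $\mathbb R^3$. The map $(t,p,q)\mapsto(\operatorname{sgn}(t)\sqrt{|t|},p,q)$ is a half-isomorphism. So $A(G)$ and $A(H)$ are isometrically isomorphic.

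Suppose that $(t,p,q)\mapsto(k(t),P(t,p,q),Q(t,p,q))$ is an isomorphism of topological groupoids $G\to H$. Only the fibres over $0$ are abelian, so $k(t)=0$ exactly when $t=0$.

For $c\ne0$, the commutator subgroup of $\Gamma_c$ is $\{p=0\}\cong\mathbb R$. Conjugation by $(p,q)$ acts on it as multiplication by $e^{2cp}$. Continuous automorphisms of $\mathbb R$ are linear, so
$$k(t)^2P(t,p,q)=tp\qquad(t\ne0).$$
Thus $P(t,p,q)$ has the sign of $tp$. Letting $t\to0$ from both sides gives $P(0,p,q)=0$ for all $p,q$. This contradicts surjectivity on the fibre over $0$.

(3) Necessity is clear. Conversely, let $\theta$ be as stated. By Proposition 4.1, $\theta\times\mathrm{id}$ and its inverse preserve parallelograms, and hence so do $\theta$ and $\theta^{-1}$.

On each component, $\theta\times\mathrm{id}$ satisfies (+) or (−). The arrows $(x,1,1)$ and $(x,1,2)$ have the same range, but their images have different sources. This rules out (−).

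Restricting to $G\times\{(1,1)\}$ shows that $\theta$ satisfies (+) on every component. Step 4 of Proposition 5.1 then produces an isomorphism $\sigma:G\to H$. ∎
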